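# Random skew plane partitions with an arbitrary back wall: a uniform local law, the Gaussian free field, and the top of the pile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $q^{\rm volume}$-weighted skew plane partitions without periodicity or piecewise linearity of the back wall. We prove a non-asymptotic local law whose constants depend neither on the wall nor on $q$. For every Lipschitz limiting wall we obtain the limit shape, incomplete beta statistics in the liquid region, and Gaussian free field fluctuations. We prove convergence to the bead process in a joint limit, up to the sharp maximal height, and we identify the process that replaces it at that height.

## 1. Introduction

### 1.1. Previous results

Okounkov and Reshetikhin [OR1, OR2] found the correlation kernel of the model and analysed walls with finitely many corners. Boutillier, Mkrtchyan, Reshetikhin and Tingley [BMRT] treated piecewise periodic walls. They obtained the limit shape and the incomplete beta kernel in the bulk. They also found Boutillier's bead process [B] as an *iterated* limit: first $q\to1$, and then the macroscopic height tends to infinity.

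The strongest extensions that I know of are the following.

* Mkrtchyan [M] extended these results to walls with a *piecewise linear* limit. He computed the asymptotics of the integrand for Lipschitz walls, but his count of critical points uses piecewise linearity. The bead limit is again iterated.
* Ahn [Ah] proved a limit shape and Gaussian free field fluctuations, also for periodic and Macdonald weights. He requires a piecewise linear limit and *finitely many singular points*, that is, points above which the model is unbounded. This excludes even the walls of [BMRT].
* For ordinary plane partitions the largest parts converge to a Bessel-type process; see Betea and Occelli [BO], Johansson's earlier work on last passage percolation [J], and also [BJS].

The general theorems of Aggarwal [Ag] and Huang [H] concern tilings of bounded domains.

### 1.2. The model

Let $q=e^{-r}$ with $0<r\le1$, and let $\mathbb H$ be the upper half-plane. A *wall* is a splitting $\mathbb Z+\frac12=U\sqcup D$ with $U$ bounded below and $D$ bounded above. These are the sets $D^-$ and $D^+$ of [BMRT], continued outside the bounding box.

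Read along diagonals, a bounded skew plane partition is a sequence of partitions $\lambda(t)$, $t\in\mathbb Z$, empty for large $|t|$, with
$$\lambda(m-\tfrac12)\prec\lambda(m+\tfrac12)\ \ (m\in U),\qquad \lambda(m-\tfrac12)\succ\lambda(m+\tfrac12)\ \ (m\in D).$$
Here $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$. Its probability is proportional to $q^{\sum_t|\lambda(t)|}$.

Put $n(t)=\#\{m\in U:m<t\}$. After an affine change of coordinates the horizontal lozenges, called *particles*, are the points
$$(t,h_i(t)),\qquad h_i(t)=\lambda_i(t)-i+n(t),\quad i\ge1 .$$
Exactly $n(t)$ particles in column $t$ have nonnegative height. Define
$$\mathcal A_t=\{m\in U:m<t\}\cup\{m\in D:m>t\},\qquad R_t(z)=\prod_{m\in\mathcal A_t}(z-e^{rm})^{\operatorname{sgn}(t-m)},$$
$$f_t(z)=\frac{zR_t'(z)}{R_t(z)}=\sum_{m\in\mathcal A_t}\operatorname{sgn}(m-t)\frac{z}{e^{rm}-z}.$$
For every wall, $R_{t+1}(z)/R_t(z)=z-e^{r(t+1/2)}$.

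Walls can be translated, so we state local results around column $0$. We write $\mathcal P=\{e^{rm}:m\in\mathcal A_0\}$.

For $\zeta\in\mathbb H$, the incomplete beta kernel is
$$B_\zeta(t,y)=\frac1{2\pi\mathrm i}\int_{\bar\zeta}^{\zeta}(z-1)^tz^{-y-1}\,dz .$$
The path crosses $(0,\infty)$ if $t\ge0$, and $(-\infty,0)$ if $t<0$.

### 1.3. New results

For $0<\delta<1$ let
$$\Omega_\delta=\{\zeta\in\mathbb H:\ |\zeta|\le1/\delta,\ \operatorname{Im}\zeta\ge\delta|\zeta-1|\}.$$
Every compact subset of $\mathbb H$ lies in some $\Omega_\delta$; this is the bulk regime. These sets also allow $\zeta\to1$, which is the bead regime.

**Theorem 1 (uniform local law).** *For each $\delta$ and $M$ there is $C=C(\delta,M)$ with the following property. Take any wall and any $r$. Suppose that $f_0(\zeta)=h\in\mathbb Z$ with $\zeta\in\Omega_\delta$, and put*
$$\varepsilon=|\zeta-1|,\qquad \Lambda=\varepsilon^3\sum_{p\in\mathcal P}\frac{p\,|p^2-1|}{|p-\zeta|^4}.$$
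*If $\Lambda\ge C$, then for any $\ell\le M$ distinct sites $(t_j,h+y_j)$ with $|t_j|\le M$ and $|y_j|\le M/\varepsilon$,*
$$\Big|\mathbb P(\text{all these sites are particles})-\det\big[B_\zeta(t_i-t_j,y_i-y_j)\big]_{i,j=1}^\ell\Big|\le \frac{C\varepsilon^\ell}{\Lambda}.$$

The particle density is of order $\varepsilon$, so after rescaling to unit density the error is $O(1/\Lambda)$.

**Macroscopic limit.** Let $r\to0$ along a sequence, with walls depending on $r$. For Theorem 2, assume that for some fixed $L$ we have $m\in D$ when $rm<-L$ and $m\in U$ when $rm>L$. Assume also that
$$r\sum_{m\in U}\delta_{rm}\to\beta(s)\,ds\quad\text{vaguely.}$$
Such a limit always exists along a subsequence. On $[-L,L]$, $\beta$ is an arbitrary measurable function with values in $[0,1]$. Thus the limiting wall, of slope $2\beta-1$, is an arbitrary $1$-Lipschitz function. We exclude only a room of zero area, that is, $\beta$ equal a.e. to the indicator of a half-line. Put
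$$F_\tau(z)=\int_{\mathbb R}\big(\mathbf 1_{s>\tau}-\beta(s)\big)\frac{z}{e^s-z}\,ds,\qquad \chi_0(\tau)=\sup_{x\le0}F_\tau(x),$$
$$\mathcal L=\{(\tau,\chi)\in\mathbb R^2:\ F_\tau(z)=\chi\text{ for some }z\in\mathbb H\}.$$
For $\chi\ge0$, the height function is $\mathsf H_r(\tau,\chi)=\#\{i: rh_i(\lfloor\tau/r\rfloor)\ge\chi\}$.

**Theorem 2 (arbitrary Lipschitz walls).**

*(a) The set $\mathcal L$ is open. For $(\tau,\chi)\in\mathcal L$ the root $Z(\tau,\chi)\in\mathbb H$ is unique, and $Z:\mathcal L\to\mathbb H$ is a homeomorphism.*

*(b) If $(rt,rh)\to(\tau,\chi)\in\mathcal L$, the particles seen from $(t,h)$ converge to the determinantal process with kernel $B_\zeta$, where $\zeta=e^{-\tau}Z(\tau,\chi)$. Each correlation function is within $O(r)$ of that of $B_{\zeta_r}$, where $\zeta_r\to\zeta$ solves $f_t(e^{rt}\zeta_r)=h$.*

*(c) For all $\tau$ and all $\chi\ge0$, $r\mathsf H_r(\tau,\chi)\to\int_\chi^\infty\varrho(\tau,y)\,dy$ in probability. Here $\varrho=\frac1\pi\arg Z$ on $\mathcal L$, and $\varrho(\tau,\chi)=\mathbf 1_{\chi<\chi_0(\tau)}$ off $\mathcal L$.*

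*(d) For $\phi(\tau,\chi)=\psi(\tau)e^{-k\chi}$ with $\psi\in C_c(\mathbb R)$ and $k>0$, the variables*
$$\sqrt\pi\int_{\mathbb R}\int_0^\infty\phi\,(\mathsf H_r-\mathbb E\mathsf H_r)\,d\chi\,d\tau$$
*converge jointly, in moments and in law, to centred Gaussians with covariance*
$$\int_{\mathcal L}\int_{\mathcal L}\phi_1(x)\phi_2(x')\,\mathcal G(Z(x),Z(x'))\,dx\,dx',\qquad \mathcal G(z,w)=\frac1{2\pi}\log\Big|\frac{z-\bar w}{z-w}\Big| .$$

**High above the wall.** The next two theorems concern $r\to0$ but need no macroscopic limit of the wall. Define
$$h_*=f_0(1)=n(0)+\sum_{m\in\mathcal A_0}\frac1{e^{r|m|}-1}.$$
We use the following hypothesis.

**(H)** There are $a,b>0$ such that $\#(U\cap(-x,0))/x\to a$ and $\#(D\cap(0,x))/x\to b$ whenever $x=x_r\to\infty$ and $rx\to0$.

This holds for the walls of [BMRT], both inside a periodic piece and at a corner between two pieces. It also holds for a discretisation, with bounded error, of any Lipschitz wall at any point where the slope exists and is not $\pm1$.

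With the path passing to the right of $0$, put
$$J_\varphi(t,\xi)=\frac1{2\pi\mathrm i}\int_{e^{-\mathrm i\varphi}}^{e^{\mathrm i\varphi}}u^te^{-\xi u}\,du-\mathbf 1_{t<0,\,\xi<0}\frac{|\xi|^{-t-1}}{(-t-1)!}.$$
Up to conjugation, this is the kernel of the bead process with parameter $\cos\varphi$ and density $\frac1\pi\sin\varphi$.

**Theorem 3 (joint bead limit).** *Assume (H). Then $r(h_*-n(0))\sim(a+b)\log(1/r)$. Let $h=h_r$ be integers with*
$$r(h-n(0))\to\infty,\qquad r(h_*-h)\to\infty .$$
*For small $r$, the equation $f_0(\zeta)=h$ has a root $\zeta=1+\varepsilon e^{\mathrm i\varphi}\in\mathbb H$, and*
$$\varphi\to\varphi_*=\frac{\pi b}{a+b},\qquad \log\frac1\varepsilon\sim\frac{r(h-n(0))}{a+b},\qquad\Lambda\asymp\frac\varepsilon r\to\infty .$$
*The process $\{(t,\varepsilon(h_i(t)-h))\}$ converges to the bead process with kernel $J_{\varphi_*}$.*

Next suppose that the walls converge locally to a splitting $U^\infty\sqcup D^\infty$. This means that the type of each fixed $m$ stabilises, which always holds along a subsequence. Let $\mathcal A^\infty$ be the limit of $\mathcal A_0$, and set
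$$G_0(u)=\prod_{m\in\mathcal A^\infty}\big[(1-u/m)e^{u/m}\big]^{-\operatorname{sgn}m},\qquad G_{t+1}(u)=(u-t-\tfrac12)G_t(u).$$

**Theorem 4 (the top of the pile).** *Suppose $\sum_{m\in\mathcal A^\infty}1/|m|=\infty$, which (H) implies. Then $\{(t,r(h_i(t)-h_*))\}$ converges to the determinantal process on $\mathbb Z\times\mathbb R$ with kernel*
$$K^\infty(t,\xi;t',\xi')=\frac1{(2\pi\mathrm i)^2}\iint\frac{G_t(u)}{G_{t'}(v)}\frac{e^{\xi'v-\xi u}}{u-v}\,du\,dv+\sum_{t<m<t'}\frac{(\mathbf 1_{m\in D^\infty}-\mathbf 1_{\xi'>\xi})\,e^{m(\xi'-\xi)}}{\prod_{t<m'<t',\,m'\ne m}(m-m')}.$$
*Here $m,m'$ are half-integers. The contours are disjoint simple curves oriented upwards. The $u$-contour ends along the rays of angle $\pm\pi/4$ and has the poles of $G_t$ on its right. The $v$-contour ends along the rays of angle $\pm3\pi/4$ and has the zeros of $G_{t'}$ on its left.*

*For fixed $t$, the expected number of particles in column $t$ above $h_*+\xi/r$ is $O(e^{-\xi/2})$, uniformly in $\xi\ge0$ and small $r$. Under (H), the variables $r(h_i(t)-h_*)$ converge jointly in law for any finitely many pairs $(i,t)$.*

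So the condition $r(h_*-h)\to\infty$ in Theorem 3 is necessary. If it fails, the number of particles above $h$ in a column is tight along a subsequence, and no rescaling gives a bead process.

If the limiting wall has period $P$, Weierstrass's product formula gives
$$G_0(u)=c_1e^{c_2u}\prod_{m\in D^\infty\cap(0,P)}\Gamma\Big(\frac{m-u}P\Big)\Big/\prod_{m\in U^\infty\cap(-P,0)}\Gamma\Big(\frac{u-m}P\Big).$$
The top of the pile in [BMRT] is therefore governed by a kernel of Meijer $G$ type, built from the microscopic pattern of the wall. The case $U^\infty=\{m<0\}$ is the known Bessel case [J, BO].

**Method and scope.** The main new tool is a factorisation of the derivative of the action (Lemma 5). It produces descent contours that depend only on the critical point, and not on the wall. Parametrising a liquid region by a critical point is a standard idea; see [DM] for Gelfand–Tsetlin patterns with general boundary data. Section 7.2 follows the moment method of [BC, BG, Ah]. Canonical products and rays of angle $\pi/4$ appear in [J].

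We do not treat edge statistics along the frozen boundary. Unlike [Ah], Theorem 2(d) averages over $\tau$.

## 2. The kernel and the factorisation

We use [OR2, Theorem 2], restated as Theorem 1.1 of [BMRT]. In our coordinates, after conjugation by a function of $t$, it says that the particles form a determinantal process with kernel
$$K(t,h;t',h')=\frac1{(2\pi\mathrm i)^2}\oint_{|z|=e^{r(t+1/4)}}\oint_{|w|=e^{r(t'-1/4)}}\frac{R_t(z)z^{-h}}{R_{t'}(w)w^{-h'}}\frac{dz\,dw}{z(z-w)}.$$

Let $\gamma,\gamma'$ be positively oriented piecewise smooth Jordan curves around $0$ that are disjoint or cross transversally at finitely many points. Suppose that $\gamma$ encloses no pole of $R_t$ and $\gamma'$ encloses all zeros of $R_{t'}$. Then
$$\begin{aligned}K(t,h;t',h')={}&\frac1{(2\pi\mathrm i)^2}\oint_{z\in\gamma}\oint_{w\in\gamma'}\frac{R_t(z)z^{-h}}{R_{t'}(w)w^{-h'}}\frac{dz\,dw}{z(z-w)}\\&+\frac1{2\pi\mathrm i}\oint_{\gamma'}\big(\mathbf 1_{t\ge t'}-\mathbf 1_{w\text{ inside }\gamma}\big)\frac{R_t(w)}{R_{t'}(w)}w^{h'-h-1}\,dw .\end{aligned}\tag{1}$$
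To see this, evaluate the $z$-integral by residues. The residue at $z=w$ cancels the second indicator, and the residue at $0$ is a polynomial in $1/w$. Since $R_t/R_{t'}$ is a polynomial for $t\ge t'$, what remains is independent of the contours. For the two circles above, the second line of (1) vanishes.

**Lemma 5.** *Let $\nu\neq0$ be a finite positive measure with compact support in $(0,\infty)$ and no atom at $1$. Put $f(z)=\int\operatorname{sgn}(p-1)\frac z{p-z}\,\nu(dp)$. If $f(\zeta)=h\in\mathbb R$ with $\zeta\in\mathbb H$, then*
$$f(z)-h=\frac{(z-\zeta)(z-\bar\zeta)}{z-1}\int\frac{p\,|p-1|}{|p-\zeta|^2}\,\frac{\nu(dp)}{p-z}.\tag{2}$$
*Consequently $\zeta$ is the only zero of $f-h$ in $\mathbb H$, it is simple, and $f<h$ on $(-\infty,0]$.*

*Proof.* Put $\Pi(z)=(z-\zeta)(z-\bar\zeta)$ and $d\omega=\operatorname{sgn}(p-1)\,p\,d\nu$. Then $f(z)=\text{const}+\int\frac{d\omega}{p-z}$, and $\operatorname{Im}f(\zeta)=0$ means $\int d\omega/\Pi(p)=0$. The function
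$$f(z)-h-\Pi(z)\int\frac{d\omega}{\Pi(p)(p-z)}$$
is a polynomial of degree at most one that vanishes at $\zeta$ and $\bar\zeta$. Hence it is zero. Multiplying by $z-1$ and using $\frac{z-1}{p-z}=\frac{p-1}{p-z}-1$ gives (2). The integral in (2) has positive imaginary part on $\mathbb H$ and is positive on $(-\infty,0]$. This gives the last assertions. ∎

## 3. Contours that do not depend on the wall

In Sections 3 and 4 we are in the setting of Theorem 1. Constants $c,C$ and implied constants depend only on $\delta$ and $M$.

Define $S$ on $\mathbb H$ by $S(\zeta)=0$ and $e^{S(z)}=R_0(z)z^{-h}/(R_0(\zeta)\zeta^{-h})$. The function $e^S$ is rational, and its modulus is invariant under conjugation. Lemma 5 gives $S'=NT'$, where $T(\zeta)=0$ and
$$T'(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z^2-1)},\qquad N(z)=\sum_{p\in\mathcal P}\frac{p\,|p-1|}{|p-\zeta|^2}\,\frac{z+1}{p-z}.$$
Let $d=d(z)$ be the distance from $z$ to $\{\zeta,\bar\zeta\}$. For $z\in\mathbb H$ we have $\operatorname{Im}\frac{z+1}{p-z}=\frac{(p+1)\operatorname{Im}z}{|p-z|^2}$ and $|p-z|\le|p-\zeta|(1+d/\operatorname{Im}\zeta)$. This gives the first of the following bounds; the second follows by differentiating $N$:
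$$\operatorname{Im}N(z)\ge\frac{c\Lambda\operatorname{Im}z}{\varepsilon(\varepsilon+d)^2},\qquad\quad |N'(z)|\le\frac{4\Lambda}{\varepsilon^3}\ \text{ if }d\le\frac{\delta\varepsilon}2.\tag{3}$$

Let $\Gamma$ be the set $\{\operatorname{Re}T=0\}$ in the closed upper half-plane. Along $\Gamma$,
$$\mathrm d\operatorname{Re}S=-\operatorname{Im}N\;\mathrm d\operatorname{Im}T.\tag{4}$$
So $\Gamma$ consists of descent and ascent paths for *every* wall with critical point $\zeta$.

To describe $\Gamma$, use the coordinates
$$\alpha=\frac{|z-1|^2}{2(1+|z|^2)},\qquad\kappa=\frac1{1+|z|^2},$$
with values $\alpha_0,\kappa_0$ at $\zeta$. These are two of the three coordinates of stereographic projection. They map $\overline{\mathbb H}\cup\{\infty\}$ homeomorphically onto the closed disc inscribed in $[0,1]^2$. The four tangency points correspond to $z=0,\pm1,\infty$. From
$$T'=\frac{|\zeta-1|^2}{2(z-1)}+\frac{|\zeta+1|^2}{2(z+1)}-\frac{|\zeta|^2}z$$
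we get $2\kappa_0\operatorname{Re}T=I(\kappa_0,\kappa)-I(\alpha_0,\alpha)$, where
$$I(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}=\int_x^y\frac{s-x}{s(1-s)}\,ds .$$

In the open square, the set $I(\alpha_0,\alpha)=I(\kappa_0,\kappa)$ consists of four monotone arcs from $(\alpha_0,\kappa_0)$ to the four corners. Each arc meets the quarter circle facing its corner. The function $\operatorname{Re}T$ is strictly monotone on each component of $\mathbb R\setminus\{0,\pm1\}$, so there are no further intersections with the circle. Hence $\Gamma$ consists of four arcs from $\zeta$, one to each of these components.

Define two Jordan curves:

* $\gamma$ consists of the arcs to $(0,1)$ and $(-\infty,-1)$, with their conjugates;
* $\gamma'$ consists of the arcs to $(-1,0)$ and $(1,\infty)$, with their conjugates.

Both surround $0$. They meet only at $\zeta$ and $\bar\zeta$, where they cross orthogonally. The product $(\alpha-\alpha_0)(\kappa-\kappa_0)$ is nonpositive on $\gamma$ and nonnegative on $\gamma'$.

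On each of the four arcs $\operatorname{Im}T$ is strictly monotone. At the real points of $\gamma$ we have $T'<0$, and at those of $\gamma'$ we have $T'>0$. So, moving away from $\zeta$, $\operatorname{Im}T$ increases on $\gamma$ and decreases on $\gamma'$. By (4), $\operatorname{Re}S$ decreases on $\gamma$ and increases on $\gamma'$.

**Lemma 6.** *On $\gamma\cup\gamma'$ the following hold.*

*(a) $|z|\asymp1$, $|z+1|\asymp1$ and $|z-1|\asymp\varepsilon+d$.*

*(b) $|z-w|\ge c(d(z)+d(w))$ for $z\in\gamma$ and $w\in\gamma'$.*

*(c) The part where $d\le s$ has length at most $Cs$.*

*(d) $|\operatorname{Re}S|\ge c\Lambda\min(d^2/\varepsilon^2,\,d/\varepsilon)$.*

*Proof.* By symmetry, and since $|z-\bar w|\ge|z-w|$ on $\overline{\mathbb H}$, it suffices to work on $\Gamma$.

(a) In the disc, one of $\alpha,\kappa$ lies in $[\frac17,\frac67]$. So the common value $I(\alpha_0,\alpha)=I(\kappa_0,\kappa)$ is at most $\log7$. Since $\kappa_0$, $1-\kappa_0$ and $1-\alpha_0$ are bounded below, so are $\kappa$, $1-\kappa$ and $1-\alpha$. This gives $|z|\asymp|z+1|\asymp1$ and $I(\kappa_0,\kappa)\asymp(\kappa-\kappa_0)^2$.

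If $|z-1|\le\varepsilon$, then
$$\alpha_0\log(\alpha_0/\alpha)-\alpha_0\le I(\alpha_0,\alpha)=I(\kappa_0,\kappa)\le C\varepsilon^2\le C\alpha_0.$$
So in all cases $\alpha\ge c\alpha_0$, that is, $|z-1|\ge c\varepsilon$. The triangle inequality completes (a).

(b) Substitute $s=x^2$ in the integral for $I$. Since $\alpha\ge c\alpha_0$ and $1-\alpha\ge c$, we get $I(\alpha_0,\alpha)\asymp(\sqrt\alpha-\sqrt{\alpha_0})^2$. Hence $|\sqrt\alpha-\sqrt{\alpha_0}|\asymp|\kappa-\kappa_0|$. Now $|z|$ and $|z-1|$ are Lipschitz functions of $(\sqrt\alpha,\kappa)$, so
$$\eta:=\big||z|-|\zeta|\big|+\big||z-1|-\varepsilon\big|\le C|\kappa-\kappa_0|.$$

We claim that $d\le C\eta$. If $\eta\ge\varepsilon$, then $d\le3\eta$. Otherwise, $2\operatorname{Re}z=|z|^2+1-|z-1|^2$ gives $|\operatorname{Re}(z-\zeta)|\le C\eta$. Then $(\operatorname{Im}z)^2=|z-1|^2-(\operatorname{Re}z-1)^2$ gives $|(\operatorname{Im}z)^2-(\operatorname{Im}\zeta)^2|\le C\varepsilon\eta$. Dividing by $\operatorname{Im}z+\operatorname{Im}\zeta\ge\delta\varepsilon$ proves the claim.

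Thus the Lipschitz functions $\sqrt\alpha-\sqrt{\alpha_0}$ and $\kappa-\kappa_0$ both have modulus at least $cd$ on $\Gamma$. One of them has opposite signs at $z$ and $w$. This proves (b).

(c) Along almost every horizontal or vertical line, the derivative of $\operatorname{Re}T$ is a rational function of bounded degree. It is nonzero because $\operatorname{Re}T\to\infty$ at infinity. By Rolle's theorem, the line meets $\Gamma$ a bounded number of times. Integrating these counts bounds $\int(|dx|+|dy|)$ over $\Gamma\cap\{d\le s\}$ by $Cs$.

(d) If $d\to0$ and $\varepsilon/d\to0$, then
$$I(\alpha_0,\alpha)\sim d^2/4,\qquad I(\kappa_0,\kappa)=\tfrac12(\operatorname{Re}z-1)^2+o(d^2).$$
So $\operatorname{Im}z\sim d/\sqrt2$ on $\Gamma$ in this regime. Hence, for a large constant $A$, we have $\operatorname{Im}z\ge c(\varepsilon+d)$ whenever $z\in\Gamma$ and $d$ lies in
$$E=[0,\delta\varepsilon/2]\cup[A\varepsilon,1/A].$$
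By (a), $|T'|\asymp d$ on $\Gamma$. The arc from $\zeta$ to $z$ crosses every circle about $\zeta$ of radius less than $d$. So (3) and (4) give
$$|\operatorname{Re}S(z)|\ge c\Lambda\int_{E\cap[0,d]}\frac{s\,ds}{\varepsilon(\varepsilon+s)}.$$
Recall that $d\le C$. If $d\le2A\varepsilon$ or $\varepsilon\ge1/(2A^2)$, then $d\le C\varepsilon$, and the first interval of $E$ gives the bound. Otherwise the second interval meets $[0,d]$ in length at least $cd$, which again gives the bound. ∎

## 4. Proof of Theorem 1

For $\zeta\in\Omega_\delta$ and $p>0$ we have $|p-\zeta|\ge c(\varepsilon+|p-1|)$. Therefore
$$\frac p{|p-\zeta|^2}\le\frac C{(\varepsilon+|\log p|)^2},\qquad\frac{p\,|p^2-1|}{|p-\zeta|^4}\le\frac C{(\varepsilon+|\log p|)^3}.\tag{5}$$
Summing the second bound over all $p=e^{rm}$ gives
$$r\le C\varepsilon/\Lambda.\tag{6}$$
So for large $\Lambda$, the points $e^{rm}$ with $|m|\le M$ are much closer to $1$ than $\gamma\cup\gamma'$ is. Hence (1) applies with these contours.

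Put $g_j(z)=\varepsilon^{-t_j}(z/|\zeta|)^{-y_j}R_{t_j}(z)/R_0(z)$. Multiply the $(i,j)$ entries of both kernel matrices by $\varepsilon^{t_j-t_i}|\zeta|^{y_i-y_j}$, and call the results $\tilde K_{ij}$ and $\tilde B_{ij}$. The determinants do not change. The half of $\gamma'$ that lies inside $\gamma$ is the one through $(-1,0)$. So (1) reads
$$\tilde K_{ij}=\frac1{(2\pi\mathrm i)^2}\oint_\gamma\oint_{\gamma'}e^{S(z)-S(w)}\frac{g_i(z)}{g_j(w)}\frac{dz\,dw}{z(z-w)}+\frac1{2\pi\mathrm i}\int_{\bar\zeta}^\zeta\frac{g_i(w)}{g_j(w)}\frac{dw}w,\tag{7}$$
with the same path convention as for $B_\zeta$.

**The double integral is $O(\varepsilon/\Lambda)$.** By Lemma 6(a), $|g_j|^{\pm1}\le Ce^{Cd/\varepsilon}$ on the contours. By Lemma 6(d), for large $\Lambda$, both $|e^Sg_i|$ on $\gamma$ and $|e^{-S}/g_j|$ on $\gamma'$ are at most
$$C\exp\big(-c\Lambda\min(d^2/\varepsilon^2,\,d/\varepsilon)\big).$$
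By Lemma 6(b), $|z-w|\ge c\sqrt{d(z)d(w)}$. Decompose dyadically in $d$ and use Lemma 6(c). For any fixed small $c_1$, the region where $d(z)\ge c_1\varepsilon$ or $d(w)\ge c_1\varepsilon$ contributes $O(\varepsilon e^{-c\Lambda})$. The region where one variable is near $\zeta$ and the other is near $\bar\zeta$ contributes $O(\varepsilon^{-1}(\varepsilon\Lambda^{-1/2})^2)=O(\varepsilon/\Lambda)$.

By symmetry, it remains to treat the region where both variables are near $\zeta$. The function $u\mapsto\varepsilon^{-2}T(\zeta+\varepsilon u)$ is holomorphic and bounded on $|u|<\delta/2$. It has a double zero at $0$, with second derivative of order one. So for $|s|,|s'|\le c$ we can parametrise the two contours analytically by
$$T(z)=\mathrm i\varepsilon^2s^2,\qquad T(w)=-\mathrm i\varepsilon^2s'^2.$$
Then $dz/ds=\varepsilon v(1+O(s))$ and $dw/ds'=\pm\mathrm i\varepsilon v(1+O(s'))$ for some $v$ with $|v|\asymp1$. Put $\sigma^2=s^2+s'^2$. By (3) and $S'=NT'$,
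$$S(z)-S(w)=\mathrm i\varepsilon^2N(\zeta)\sigma^2+O(\Lambda\sigma^3),\qquad \varepsilon^2\operatorname{Im}N(\zeta)\ge c\Lambda .$$
If the square of parameters is small enough, the integrand with respect to $ds\,ds'$ is therefore
$$\text{const}\cdot\frac{e^{\mathrm i\varepsilon^2N(\zeta)\sigma^2}}{s\mp\mathrm is'}+O\big(\varepsilon(1+\Lambda\sigma^2)e^{-c\Lambda\sigma^2}\big).$$
The first term is integrable and odd, so its integral over the square is zero. The second integrates to $O(\varepsilon/\Lambda)$.

**The single integral.** Move its path to the circle $|w|=|\zeta|$. Replacing each $e^{rm}$ in $R_{t_i}/R_{t_j}$ by $1$ turns the integral into $\tilde B_{ij}$. We bound the change.

If $t_i\ge t_j$, the arc has length $O(\varepsilon)$ and the integrand changes by $O(r/\varepsilon)$. If $t_i<t_j$, then $|w-1|\ge c(\varepsilon+|\arg w|)$ on the arc, and the integrand changes by $O(r\varepsilon|w-1|^{-2})$. In both cases the total change is $O(r)$. With (6), we obtain
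$$\tilde K_{ij}=\tilde B_{ij}+O(\varepsilon/\Lambda).$$

Finally, the residue theorem gives
$$B_\zeta(t,y)=\frac1{2\pi\mathrm i}\int_{\bar\zeta}^\zeta(z-1)^tz^{-y-1}\,dz-\mathbf 1_{y\le t<0}\binom{-y-1}{-t-1},\tag{8}$$
where the path is now the arc of $|z-1|=\varepsilon$ through $1+\varepsilon$. This shows that $\tilde B_{ij}=O(\varepsilon)$. Expanding the two determinants proves the theorem. ∎

## 5. Proof of Theorem 3

Let $z=1+\varepsilon e^{\mathrm i\varphi}$, where $\varepsilon\to0$ and $\varepsilon/r\to\infty$. By (H),
$$\frac r\varepsilon\sum_{p\in\mathcal P}\delta_{(p-1)/\varepsilon}\to(a\mathbf 1_{x<0}+b\mathbf 1_{x>0})\,dx\quad\text{vaguely}.$$
The bounds (5) control the tails. So, locally uniformly in $\varphi\in(0,\pi)$,
$$r\operatorname{Im}f_0(z)\to b(\pi-\varphi)-a\varphi,\qquad\frac{r\Lambda}\varepsilon\to\int(a\mathbf 1_{x<0}+b\mathbf 1_{x>0})\frac{2|x|\,dx}{|x-e^{\mathrm i\varphi}|^4},\tag{9}$$
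where $\Lambda$ is evaluated at $\zeta=z$.

This holds for every such choice of $\varepsilon$. Hence there is a constant $A$ such that, for small $r$ and all $\varepsilon\in[Ar,1/A]$, the function $\operatorname{Im}f_0(z)$ changes sign for $\varphi$ between $\varphi_*/2$ and $(\pi+\varphi_*)/2$. The quantity
$$\frac{\operatorname{Im}f_0(z)}{\operatorname{Im}z}=\sum_{p\in\mathcal P}\frac{p\operatorname{sgn}(p-1)}{|p-z|^2}$$
is strictly decreasing in $\varphi$. So the zero $\zeta(\varepsilon)$ is unique and continuous in $\varepsilon$, and it lies in a fixed $\Omega_\delta$.

Write $f_0(z)-n(0)=\sum_{p<1}\frac p{z-p}+\sum_{p>1}\frac z{p-z}$ and take $z=\zeta(\varepsilon)$. A term with $|m|\le\varepsilon/r$ is $O(1/\varepsilon)$. Any other term differs from its value at $z=1$ by
$$\frac{p\varepsilon}{|p-z|\,|p-1|}=O\big(\varepsilon/(rm)^2\big).$$
Put $s_m=r/(e^{r|m|}-1)$. With sums over $m\in\mathcal A_0$, we get
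$$r\big(f_0(\zeta(\varepsilon))-n(0)\big)=\sum_{|m|>\varepsilon/r}s_m+O(1),\qquad r\big(h_*-f_0(\zeta(\varepsilon))\big)=\sum_{|m|\le\varepsilon/r}s_m+O(1).$$

The first expression is bounded at $\varepsilon=1/A$, and the second is bounded at $\varepsilon=Ar$. By the intermediate value theorem, $f_0(\zeta(\varepsilon))=h$ for some $\varepsilon$. For this $\varepsilon$ both expressions diverge, which forces $\varepsilon\to0$ and $\varepsilon/r\to\infty$. Now (9) gives $\varphi\to\varphi_*$ and $\Lambda\asymp\varepsilon/r$.

We have $s_m=1/|m|+O(r)$ and $\sum_{|m|>1/r}s_m=O(1)$. Summation by parts and (H) then give
$$\sum_{|m|>\varepsilon/r}s_m\sim(a+b)\log\frac1\varepsilon,\qquad\sum_m s_m\sim(a+b)\log\frac1r.$$
These are the two logarithmic asymptotics in the theorem.

Substituting $z=1+\varepsilon u$ in (8) shows that $\varepsilon^{-t-1}B_\zeta(t,y)\to J_{\varphi_*}(t,\xi)$ when $\varepsilon y\to\xi\ne0$, with locally uniform bounds. By Theorem 1, the rescaled correlation functions converge almost everywhere and locally boundedly. So the factorial moments of counts in bounded intervals converge. The limit kernel is locally bounded, so by Hadamard's inequality these moments determine the law. Convergence of the point processes follows. ∎

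## 6. Proof of Theorem 4

Put $z=e^{ru}$ and $G^r_t(u)=r^{-t}e^{-ruh_*}R_t(e^{ru})/R_0(1)$. Then $G_0^r=\prod_{m\in\mathcal A_0}E_m$, where, with $p=e^{rm}$,
$$E_m(u)=\Big[\frac{e^{ru}-p}{1-p}\exp\Big(\frac{-ru}{1-p}\Big)\Big]^{-\operatorname{sgn}m}.$$

**Convergence on compact sets.** Each $E_m$ tends to the corresponding factor of $G_0$. The function $\log E_m$ vanishes to second order at $0$, and
$$|(\log E_m)''(u)|=\frac{r^2}{4|\sinh(r(u-m)/2)|^2}\le\frac1{(\operatorname{Re}u-m)^2}.$$
So $|\log E_m(u)|\le2|u|^2/m^2$ for $|u|\le|m|/2$. It follows that $G_t^r\to G_t$ locally uniformly away from the poles.

**Decay.** We use the construction of Section 3 with $\zeta=1$. Let $T=\log\frac{(z+1)^2}{4z}=2\log\cosh(ru/2)$. Direct differentiation gives
$$\frac{d}{dz}\log E_m=\frac p{|p-1|}\,\frac{z+1}{p-z}\,\frac{dT}{dz}.$$
The function $\operatorname{Re}T$ vanishes on the two curves
$$\Sigma^\pm=\big\{u:\ |r\operatorname{Im}u|\le\pi,\ \ \sinh(r\operatorname{Re}u/2)=\pm|\sin(r\operatorname{Im}u/2)|\big\}.$$
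Moving away from $0$, $\operatorname{Im}T$ increases on the upper half of $\Sigma^+$ and decreases on the upper half of $\Sigma^-$. As in (4), $|E_m|^{\pm1}\le1$ on $\Sigma^\pm$ for every $m$.

On $\Sigma^\pm$ we also have $|\operatorname{Re}u|\asymp|\operatorname{Im}u|\asymp|u|$ and $|ru|\le C$. So for fixed $m$ and small $r$, the formula for $E_m$ gives
$$|E_m(u)|^{\pm1}\le C_m(1+|u|)e^{-c|u|/|m|}\quad\text{on }\Sigma^\pm,$$
with $c$ an absolute constant. Use this bound for finitely many $m\in\mathcal A^\infty$, and the bound $1$ for all other factors. Since $\sum1/|m|=\infty$, for every $A$ and $t$ and all sufficiently small $r$ we get
$$|G_t^r(u)|^{\pm1}\le C_{A,t}\,e^{-A|u|}\quad\text{on }\Sigma^\pm.\tag{10}$$

**The kernel.** Fix $t,t'$. As $r\to0$, the curves $\Sigma^\pm$ tend to the rays in the theorem. Modify them inside a fixed disc so that they become disjoint and converge to contours as in the theorem. This is possible because the poles of $G_t$ lie in $D^\infty$ and the zeros of $G_{t'}$ lie in $U^\infty$. The images of the modified curves under $u\mapsto e^{ru}$ are admissible in (1), with $\gamma'$ inside $\gamma$.

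Put $\xi=r(h-h_*)$ and $\xi'=r(h'-h_*)$, and multiply (1) by $r^{t'-t-1}$. The double integral becomes
$$\frac1{(2\pi\mathrm i)^2}\iint\frac{G_t^r(u)}{G_{t'}^r(v)}\,e^{\xi'v-\xi u}\,\frac{re^{rv}}{e^{ru}-e^{rv}}\,du\,dv .$$
The last fraction is bounded on the contours and tends to $1/(u-v)$. By (10), this integral converges to the double integral in $K^\infty$, locally uniformly in $\xi,\xi'$.

The second line of (1) is
$$-\frac{\mathbf 1_{t<t'}}{2\pi\mathrm i}\oint_{\gamma'}\frac{w^{h'-h-1}\,dw}{\prod_{t<m<t'}(w-e^{rm})}.$$
If $h'>h$, evaluate it by the residues inside $\gamma'$, which come from $m\in U$. If $h'\le h$, use the residues outside, which come from $m\in D$. After multiplication by $r^{t'-t-1}$, the result converges locally boundedly to the sum in $K^\infty$. Convergence of the point processes follows as in Section 5.

When $t=t'$, we can choose the contours with $\operatorname{Re}u\ge t+\frac14$ and $\operatorname{Re}v\le t-\frac14$. Then $K(t,h;t,h)\le Cre^{-\xi/2}$ for $\xi\ge0$. Summing over $h$ gives the tail bound.

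**Individual particles.** Assume (H). By a diagonal argument, $\mathcal A^\infty$ has densities $a$ and $b$ on the two half-lines, so $\sum1/|m|=\infty$. In view of the tail bound, it remains to show that the limit process has infinitely many points in each column, almost surely.

If not, there are $i$, $t$ and a sequence $\Delta_r\to\infty$, which we may take to grow arbitrarily slowly, such that
$$\liminf\mathbb P\big(h_i(t)<h_*-\Delta_r/r\big)>0.$$
Apply Theorem 3 at $h=\lceil h_*-\Delta_r/r\rceil$. A column of the bead process is a sine process, which has infinitely many points on the positive half-line. So the number of particles above $h$ in column $t$ tends to infinity in probability. This is a contradiction. ∎

## 7. Proof of Theorem 2

### 7.1. Parts (a) and (b)

Lemma 5 applies to $z\mapsto F_\tau(e^\tau z)$, with $\nu$ the image of $|\mathbf 1_{s>\tau}-\beta(s)|\,ds$ under $p=e^{s-\tau}$. So $Z(\tau,\chi)$ is unique and is a simple root. The lemma also gives $\chi\ge\chi_0(\tau)\ge0$ on $\mathcal L$.

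Let $P(z,x)=\operatorname{Im}z/(\pi|z-x|^2)$ be the Poisson kernel. Then
$$\operatorname{Im}F_\tau(z)=\pi\int_0^\infty\big(\mathbf 1_{x>e^\tau}-\beta(\log x)\big)P(z,x)\,dx.\tag{11}$$
For fixed $z\in\mathbb H$ this is strictly decreasing in $\tau$, nonnegative at $-L$, and nonpositive at $L$. So it has a unique zero $\tau(z)$, which is continuous in $z$. The map $z\mapsto(\tau(z),F_{\tau(z)}(z))$ is a continuous bijection $\mathbb H\to\mathcal L$. Invariance of domain gives (a).

If $rt\to\tau$, then $rf_t\to F_\tau$ locally uniformly off the positive axis. Hurwitz's theorem gives the roots $\zeta_r\to\zeta$. For the wall translated by $t$,
$$r\Lambda\to|\zeta-1|^3\int\frac{p\,|p^2-1|}{|p-\zeta|^4}\,\nu(dp)>0.$$
Theorem 1 now gives (b).

### 7.2. Moments

From now on, times satisfy $rt=O(1)$. Constants may depend on this bound, on $L$, on the exponents $k$, and on the order of the moment.

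For $k>0$ put $Q=e^{-kr}$. Let $Y_t=\sum Q^h$, where the sum is over the $h\ge0$ such that $(t,h)$ is *not* a particle. A bar denotes centring. Then
$$Y_t=\frac1{1-Q}-\sum_{i\le n(t)}Q^{h_i(t)},\qquad\bar Y_{\lfloor\tau/r\rfloor}=\int_0^\infty ke^{-k\chi}\,\bar{\mathsf H}_r(\tau,\chi)\,d\chi.\tag{12}$$
By interlacing, $Y_{t+1}-Y_t$ is an alternating sum of a monotone sequence in $[0,1]$. So $|Y_{t+1}-Y_t|\le1$.

Take exponents $k_1,\dots,k_\ell$, an integer $g\ge1+\max k_j$, and times $t_1>\dots>t_\ell$ with smallest gap $\Delta\ge g$. Let $Y^{(j)}$ be $Y_{t_j}$ with $Q=Q_j=e^{-k_jr}$. We claim that
$$\mathbb E\prod_jY^{(j)}=\oint\cdots\oint\prod_{i<j}(1+c_{ij})\prod_j\frac{R_{t_j}(Q_jw_j)}{R_{t_j}(w_j)}\frac{dw_j}{2\pi\mathrm i(1-Q_j)w_j},\tag{13}$$
where $|w_j|=e^{rt_j}$ and
$$c_{ij}=\frac{(1-Q_i)(1-Q_j)w_iw_j}{(Q_iw_i-w_j)(w_i-Q_jw_j)}.$$

The empty sites form a determinantal process with kernel $\mathrm{Id}-K$. Apply (1) with $|w_j|=e^{rt_j}$ and $|z_j|=e^{r(t_j-\eta)}$, where $0<\eta<\min(\frac12,k_1,\dots,k_\ell)$. Summing the geometric series in the heights gives
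$$\mathbb E\prod_jY^{(j)}=\oint\cdots\oint\det\Big[\frac1{w_j-z_i}\Big]\prod_j\frac{R_{t_j}(z_j)}{R_{t_j}(w_j)}\frac{dz_j\,dw_j}{(2\pi\mathrm i)^2(z_j-Q_jw_j)}.$$
Integrate over $z_1,z_2,\dots$ in this order. The poles inside the $z_i$-circle are $Q_iw_i$ and the $w_j$ with $j>i$. The residue at $z_i=w_j$ depends on $w_j$ only through
$$\frac{R_{t_i}(w_j)}{R_{t_j}(w_j)\,(w_j-Q_iw_i)(z_j-Q_jw_j)}.$$
This is holomorphic inside the $w_j$-circle, so it integrates to zero. Only the residues at $z_i=Q_iw_i$ remain, and Cauchy's determinant formula gives (13).

Now deform the circles radially to the curves
$$w_j=\exp(rt_j+|\theta_j|/j+\mathrm i\theta_j),\qquad|\theta_j|\le\pi.\tag{14}$$
No pole is crossed. Indeed, the points on the positive axis stay fixed, and $|Q_iw_i|>|w_j|$ whenever $i<j$ and the arguments agree. The curves leave the positive axis at different angles, so
$$|c_{ij}|\le\frac{Cr^2}{(r\Delta+|\theta_i|+|\theta_j|)^2}.\tag{15}$$

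We also have
$$|R_t(Qw)/R_t(w)|\le C\quad\text{on the curves (14)}.\tag{16}$$
To prove this, translate so that $t=0$. For $p<1$ the factor is $|Qw-p|/|w-p|$, and it is at most $1$ when $p\le Q|w|$. For $p>1$ the factor is $|w-p|/|Qw-p|$, and it is at most $1/Q$ when $p\ge|w|$; there are $O(1/r)$ such factors. There remain $O(1+|\theta|/r)$ factors. Each has denominator at least $c(r+|\theta|)$, so each is at most $1+Cr/(r+|\theta|)$. This proves (16).

Off the positive axis, $R_t(Qw)/R_t(w)\to e^{-kF_\tau(w)}$ when $rt\to\tau$. By dominated convergence,
$$r\,\mathbb EY_t\to\frac1k\oint e^{-kF_\tau(w)}\frac{dw}{2\pi\mathrm iw},\tag{17}$$
and, if $rt_j\to\tau_j$ with $\tau_1>\tau_2$,
$$\operatorname{Cov}(Y^{(1)},Y^{(2)})\to\mathcal C:=\frac1{(2\pi\mathrm i)^2}\oint\oint\frac{e^{-k_1F_{\tau_1}(w_1)-k_2F_{\tau_2}(w_2)}}{(w_1-w_2)^2}\,dw_1\,dw_2.\tag{18}$$
The contours here are the limits of (14).

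Formula (13) holds for every subfamily with the same contours. So the joint cumulant of $Y^{(1)},\dots,Y^{(\ell)}$ is obtained by replacing $\prod(1+c_{ij})$ with the sum, over connected graphs on $\{1,\dots,\ell\}$, of the product of the $c_{ij}$ along the edges.

For $\ell=2$, (15) and (16) bound the cumulant by $C\log(2+1/(r\Delta))$. For $\ell\ge3$, keep a spanning tree of each graph, bound the other $c_{ij}$ by constants, and put $|\theta_j|=r\Delta s_j$. Each graph contributes at most
$$C\Delta^{2-\ell}\int_{\mathbb R_+^\ell}\prod_{ij\in\text{tree}}(1+s_i+s_j)^{-2}\,ds .$$
This integral is finite. Indeed, suppose that deleting the edge $ij$ leaves components of sizes $\ell_i$ and $\ell_j$, containing $i$ and $j$ respectively. Bound the factor of that edge by $(1+s_i)^{-2\ell_j/\ell}(1+s_j)^{-2\ell_i/\ell}$. Each vertex then receives total exponent $2(\ell-1)/\ell>1$. So cumulants of order $\ell\ge3$ are $O(\Delta^{2-\ell})$.

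Finally we bound moments at a single time. For even $\ell$, the inequality $|Y_{t+1}-Y_t|\le1$ gives $\prod_{j=1}^\ell\bar Y_{t+jg}\ge\frac12\bar Y_t^\ell-C$. The cumulant bounds then imply
$$\mathbb E\bar Y_t^\ell\le C\log^{\ell/2}(2/r).\tag{19}$$

### 7.3. A potential-theoretic identity

We must express (17) and (18) in terms of $Z$, with no regularity of $\partial\mathcal L$ available. We use three classical facts [Du, Chapters 1 and 3; Ra, Chapter 4].

* A Poisson integral has its boundary function as nontangential limit almost everywhere.
* A holomorphic function with positive real part lies in the Hardy class $H^p$ of the disc for all $p<1$. Every $H^1$ function is the Poisson integral of its boundary values.
* A nonnegative superharmonic function $V$ is the Green potential of $-\Delta V$ plus its greatest harmonic minorant. (From here on $\Delta$ is the Laplacian.)

Fix $\tau$ and $0<k<\frac12$, and put $\Phi=e^{-kF_\tau}$. By (11), $|\operatorname{Im}F_\tau|<\pi$. Thus $\operatorname{Im}\Phi$ and $\operatorname{Im}F_\tau$ have opposite signs. Also $\operatorname{Re}e^{-F_\tau/2}>0$, so $\Phi$, transported to the disc, lies in $H^p$ for some $p>1$. Therefore
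$$\Phi(z)=\Phi(\infty)+\frac1\pi\int\frac{\sigma^-(x)-\sigma^+(x)}{x-z}\,dx,\tag{20}$$
where $\sigma^\pm\ge0$ lie in $L^p$ and have compact support in $(0,\infty)$. By (11), $\sigma^+$ lives on $x>e^\tau$, and $\sigma^-$ lives on $\{x<e^\tau:\beta(\log x)>0\}$.

Let $V^\pm$ be the Poisson integrals of $\sigma^\pm$, so that $\operatorname{Im}\Phi=V^--V^+$. Put $V=\min(V^+,V^-)$. Let $\mu$ be the image of $ke^{-k\chi}\,d\chi$ on $\{\chi:(\tau,\chi)\in\mathcal L\}$ under $\chi\mapsto Z(\tau,\chi)$.

**Lemma 7.** *We have $V(w)=\int\mathcal G(z,w)\,\mu(dz)$. If $x\in\mathbb R$ and $\operatorname{Im}F_\tau$ has no zero in some truncated cone $|\operatorname{Re}z-x|<\operatorname{Im}z<\eta$, then*
$$\int P(z,x)\,\mu(dz)=\lim_{y\downarrow0}\frac{V(x+\mathrm iy)}y.\tag{21}$$

*Proof.* By Lemma 5, $\Phi'\ne0$ on $\{\operatorname{Im}\Phi=0\}$, and $F_\tau$ maps this set bijectively onto the slice of $\mathcal L$. So $-\Delta V=\frac12\Delta|\operatorname{Im}\Phi|$ is $|\Phi'|$ times arclength on this set, which is $\mu$.

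A nonnegative harmonic minorant of $V$ has boundary measure dominated by both $\sigma^+dx$ and $\sigma^-dx$. These are mutually singular, so the minorant is zero. This proves the first claim.

For (21), use $\mathcal G(z,w)\le\operatorname{Im}z\operatorname{Im}w/(\pi|z-w|^2)$. For $z$ outside the cone and $y<\eta/2$, it gives $\mathcal G(z,x+\mathrm iy)/y\le CP(z,x)$. The left side tends to $P(z,x)$ as $y\downarrow0$. Apply dominated convergence if $\int P\,d\mu<\infty$, and Fatou's lemma otherwise. ∎

### 7.4. Part (c)

Insert (20) into (17). Fubini's theorem applies because $\sigma^\pm\in L^p$, while $\oint|dw|/|x-w|$ has only a logarithmic singularity at $x=e^\tau$. Using $\Phi(0)=1$, (12) and (19), we obtain
$$r\sum_{i\le n(t)}e^{-krh_i(t)}\to\frac1{\pi k}\int\frac{\sigma^-(x)}x\,dx\quad\text{in probability}.\tag{22}$$

On $(-\infty,0)$ the function $(e^\tau-x)^2F_\tau'(x)$ is strictly decreasing. Indeed, it is a positive mixture of the functions $\operatorname{sgn}(s-\tau)\big(\frac{e^\tau-x}{e^s-x}\big)^2$, each of which is strictly decreasing. So $F_\tau$ first increases and then decreases from $\chi_0$ to $F_\tau(0)=0$, where either phase may be absent. Hence
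$$\int_{-\infty}^0(\Phi')_+\,dx=1-e^{-k\chi_0}.$$

For $x<0$ with $F_\tau'(x)\ne0$, (21) gives
$$\int P(z,x)\,\mu(dz)=\min(\partial_yV^-,\partial_yV^+)(x)=\frac1\pi\int\frac{\sigma^-(x')\,dx'}{(x'-x)^2}-(\Phi'(x))_+ .$$
Integrate over $x<0$, using $\int_{-\infty}^0P(z,x)\,dx=\frac1\pi\arg z$. This yields
$$\frac1\pi\int\frac{\sigma^-(x)}x\,dx=\int\frac{\arg z}\pi\,\mu(dz)+1-e^{-k\chi_0}=\int_0^\infty ke^{-k\chi}\varrho(\tau,\chi)\,d\chi .$$
By (22), the Laplace transform of $r\sum_{i\le n(t)}\delta_{rh_i(t)}$ converges in probability to that of $\varrho\,d\chi$, for $0<k<\frac12$.

The total masses also agree. On $x<e^\tau$ we have $\sigma^-(x)=|\Phi(x+\mathrm i0)|\sin(\pi k\beta(\log x))$, and $|\Phi|\le1+|e^{-F_\tau/4}|$ for $k\le\frac14$. So as $k\to0$, the right side of (22) tends to $\int_{-\infty}^\tau\beta=\lim rn(t)$. The measures therefore converge weakly in probability. The limit has no atoms, and (c) follows.

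### 7.5. Part (d)

Let $\tau_1>\tau_2$, and first take $k_1,k_2<\frac12$. Index the objects of Section 7.3 accordingly. Inserting (20) into (18) and taking residues gives
$$\mathcal C=\frac1{\pi^2}\iint\frac{\sigma_2^-(x)\,\sigma_1^+(x')}{(x'-x)^2}\,dx\,dx' .$$

On the set carrying $\mu_1$ we have $\operatorname{Im}F_{\tau_2}>\operatorname{Im}F_{\tau_1}=0$, so $V_2=V_2^-$ there. By Lemma 7 and Tonelli's theorem,
$$\iint\mathcal G\,d\mu_1\,d\mu_2=\int V_2^-\,d\mu_1=\int\sigma_2^-(x)\int P(z,x)\,\mu_1(dz)\,dx .$$
For almost every $x$ with $\sigma_2^-(x)>0$, the function $\operatorname{Im}F_{\tau_1}$ has nontangential limit $-\pi\beta(\log x)<0$. So it is negative in a truncated cone at $x$, and $V_1=V_1^+$ in that cone. By (21), the inner integral equals $\frac1\pi\int\sigma_1^+(x')(x'-x)^{-2}\,dx'$. Thus
$$\pi\,\mathcal C=\iint\mathcal G\,d\mu_1\,d\mu_2 .\tag{23}$$

After division by $k_1k_2$, both sides of (23) are holomorphic for $\operatorname{Re}k_j>0$. On the left, this holds because $\operatorname{Im}F_\tau$ is bounded and, by (16), $\operatorname{Re}F_\tau$ is bounded below on the contours. The right side is the Laplace transform of a nonnegative function on $[0,\infty)^2$, and it is finite for all small $k_1,k_2>0$. So (23) holds for all $k_1,k_2>0$.

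By (12), the variables in (d) are $\sqrt\pi\,k^{-1}\int\psi(\tau)\bar Y_{\lfloor\tau/r\rfloor}\,d\tau$. Their joint cumulants are integrals over $(\tau_1,\dots,\tau_\ell)$ of joint cumulants of the $Y$'s.

Tuples in which two lattice times are less than $g$ apart have measure $O(r)$. By (19) and Hölder's inequality, they contribute $o(1)$.

On the remaining tuples we use the bounds of Section 7.2. Cumulants of order at least three are bounded and tend to zero for distinct $\tau_j$. Covariances are dominated by the integrable function $C\log(2+1/|\tau_1-\tau_2|)$, and they converge by (18).

So all cumulants of order at least three vanish in the limit, and (23) identifies the limiting covariance as the one stated. This proves (d). ∎
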